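\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}

\begin{document}

\title[HOMFLY-PT Homology and the Seifert Genus]{The Dimension of HOMFLY-PT Homology and the Seifert Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reduced HOMFLY-PT homology of a knot of genus $g$ has dimension at least $2g+1$, and that this dimension and the determinant of the knot add up to at least $4g+2$. Among algebraic knots, the second bound is attained exactly by the links of simple singularities. As a consequence, only finitely many knots of a given braid index have homology of a given dimension. We also list the knots for which the dimension is at most five.
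\end{abstract}

\maketitle

\section{Introduction}

In \cite{DGR}, Dunfield, Gukov, and Rasmussen predicted that the knot Floer homology $\HFK(K)$ of a knot could be recovered from its reduced HOMFLY-PT homology $\Hb(K)$. Manolescu \cite{Manolescu} and Dowlin \cite{Dowlin} approached this problem through the oriented cube of resolutions. Beliakova, Putyra, Robert, and Wagner \cite{BPRW} later connected the two theories over $\Q$ by a pair of spectral sequences.

A main reason for wanting such a connection is that $\HFK(K)$ detects the Seifert genus, so some topological information should pass back to $\Hb(K)$. The most direct way to extract it is through the gradings: the quantum grading of $\Hb(K)$ must reach $2g(K)$. This says nothing about the size of $\Hb(K)$, because knot Floer homology can have large gaps. For example, the torus knot $T(n,n+1)$ has genus $n(n-1)/2$, while its knot Floer homology has dimension only $2n-1$.

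We show that HOMFLY-PT homology has to fill these gaps, so that its dimension alone controls the genus. All homology groups in this paper have coefficients in $\Q$.

\begin{thm}\label{genus}
If $K$ is a knot of genus $g$, then
\begin{equation}\label{first}
\dim \Hb(K)\ \ge\ 2g+1 .
\end{equation}
Equality holds if and only if $\Hb(K)$ is isomorphic, as a triply graded vector space, to the homology of $T(2,2g+1)$ or of its mirror.
\end{thm}

An alternating knot satisfies $\det(K)\ge 2g+1$, since by work of Crowell and Murasugi its Alexander polynomial has $2g+1$ nonzero coefficients of alternating sign \cite{Crowell,Murasugi}. Theorem \ref{genus} can be viewed as an extension of this inequality to all knots, with $\dim\Hb(K)$ in place of the determinant. The statement about the individual coefficients extends as well. Let $\Hb^{A,\delta}(K)$ be the part of the homology with quantum grading $2A$ lying on the diagonal $\delta$. These gradings will be defined in Section \ref{background}.

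\begin{thm}\label{filled}
Let $K$ be a knot of genus $g$. For every $\delta$ and every integer $A$ with $|A|\le g$,
\begin{equation}\label{graded}
\dim \Hb^{A,\delta}(K)\ \ge\ \dim\HFK_{g-\delta}(K,g).
\end{equation}
Consequently,
\begin{equation}\label{second}
\dim\Hb(K)\ \ge\ (2g+1)\cdot\dim\HFK(K,g)
\end{equation}
and
\begin{equation}\label{third}
\dim\Hb(K)+\det(K)\ \ge\ 4g+2 .
\end{equation}
\end{thm}

In particular, a knot with $\dim\Hb(K)\le 4g+1$ is fibered. Since $\det(K)\le\dim\Hb(K)$, the inequality (\ref{third}) is stronger than (\ref{first}), and it has more cases of equality.

\begin{thm}\label{ade}
Let $K$ be the link of an irreducible plane curve singularity. Then equality holds in (\ref{third}) if and only if the singularity is simple, that is, if and only if $K$ is $T(2,2g+1)$, $T(3,4)$, or $T(3,5)$.
\end{thm}

Infinitely many knots can have the same HOMFLY-PT homology \cite{Lobb}. Combining Theorem \ref{genus} with a theorem of Ito \cite{Ito}, we find that once the braid index is bounded, even the dimension leaves only finitely many possibilities.

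\begin{cor}\label{finite}
If $K$ has braid index $b$ and crossing number $c(K)$, then
\[ c(K)\ \le\ 2b\,\big(\dim\Hb(K)+b-2\big). \]
Thus, for any $b$ and $r$, there are only finitely many knots of braid index at most $b$ with $\dim\Hb(K)\le r$.
\end{cor}

It was shown in \cite{BPRW} that the graded group $\Hb(K)$ detects the unknot, the trefoils, the figure eight, and the cinquefoils. It turns out that no other knot has homology this small.

\begin{cor}\label{small}
The knots with $\dim\Hb(K)\le 5$ are the unknot, the two trefoils, the figure eight, and the two cinquefoils.
\end{cor}

The proofs are short, but they rest on three substantial theorems of other authors. These are the comparison with knot Floer homology from \cite{BPRW}, the hard Lefschetz theorem of Gorsky, Hogancamp, and Mellit \cite{GHM}, and Rasmussen's $E(-1)$ spectral sequence \cite{Rasmussen}. The idea of using the Lefschetz operator together with Rasmussen's differentials comes from Chandler and Gorsky \cite{CG}. What we add is the use of these structures on the extremal classes of knot Floer homology.

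Theorem \ref{filled} also uses the inequality between the top and next-to-top knot Floer groups. This is due to Ni \cite{NiNext} when the top group lies in Maslov gradings of one parity, and to the recent preprint \cite{Top} in general. None of our other results depends on \cite{Top}.

We do not settle the cases of equality completely. For $g\ge 3$, Theorem \ref{genus} identifies the homology of an extremal knot but not the knot itself. We have also been unable to decide whether a knot which is not algebraic, up to mirroring, can give equality in (\ref{third}).

\section{Background and Notation}\label{background}

\subsection{HOMFLY-PT Homology}

\subsubsection{Gradings}

Let $K$ be a knot in $S^{3}$. Its reduced HOMFLY-PT homology $\Hb(K)$, introduced by Khovanov and Rozansky \cite{KR2}, is a finite dimensional triply graded vector space. We start from the gradings $gr_{q}$, $gr_{h}$, and $gr_{v}$ used in \cite{Rasmussen} and \cite{Dowlin}. For a knot all three take even values, and it will be convenient to replace them with the integers
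\[
A=\tfrac12\, gr_{q},\qquad \alpha=\tfrac12\, gr_{h},\qquad \delta=\tfrac12\,(gr_{q}+gr_{h}+gr_{v}).
\]
We write $\Hb^{A,\delta}(K)$ for the sum over all $\alpha$ of the homology in grading $(A,\alpha,\delta)$. The part of $\Hb(K)$ with a given value of $\alpha$ is denoted $\Hb_{\alpha}(K)$.

The graded Euler characteristic of $\Hb(K)$ is the HOMFLY-PT polynomial, where a class is counted with the sign $(-1)^{(gr_{v}-gr_{h})/2}=(-1)^{A+\delta}$. Specializing to the symmetrized Alexander polynomial $\Delta_{K}(t)=\sum_{A}a_{A}t^{A}$, we get
\begin{equation}\label{euler}
(-1)^{A}a_{A}=\sum_{\delta}(-1)^{\delta}\dim\Hb^{A,\delta}(K).
\end{equation}
Let $h_{\mathrm{ev}}$ and $h_{\mathrm{odd}}$ be the total dimensions of $\Hb(K)$ in even and odd $\delta$-gradings. Summing (\ref{euler}) over $A$ gives $\det(K)=|\Delta_{K}(-1)|=|h_{\mathrm{ev}}-h_{\mathrm{odd}}|$, and therefore
\begin{equation}\label{max}
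\dim\Hb(K)+\det(K)=2\max(h_{\mathrm{ev}},h_{\mathrm{odd}}).
\end{equation}

We will need a few known values. A two-bridge knot has $\dim\Hb(K)=\det(K)$ \cite{Rasmussen}. The homologies of $T(3,4)$ and $T(3,5)$ have dimensions $11$ and $17$; these were predicted in \cite{DGR} and are special cases of the computation in \cite{Mellit}.

\subsubsection{The $E(-1)$ Spectral Sequence}

The following spectral sequence is reviewed in \cite[Section 2.2]{Dowlin}.

\begin{thm}[\cite{Rasmussen}]\label{minusone}
There is a spectral sequence whose first page is $\Hb(K)$ and whose differential $d_{r}$, $r\ge1$, changes $(A,\alpha,\delta)$ by $(-r,-r,1-r)$. Its last page is one-dimensional, and lies in a grading with $A=\alpha=\delta$.
\end{thm}

To translate from the original gradings, recall that the differentials preserve $\frac12(gr_{h}-gr_{q})$ and lower $\frac12(gr_{h}-gr_{v}-2gr_{q})$ by one, and that both quantities vanish on the surviving class. We have numbered the pages so that $d_{r}$ raises $gr_{v}$ by $2r+2$. It follows that $d_{r}$ lowers both $gr_{q}$ and $gr_{h}$ by $2r$.

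\subsubsection{The Lefschetz Operator}

The symmetry of $\Hb(K)$ under $A\mapsto -A$ is induced by an action of $sl_{2}$. We use the formulation in \cite{CG}.

\begin{thm}[\cite{GHM}]\label{lefschetz}
There is an operator $L$ on $\Hb(K)$ which raises $A$ by $2$ and preserves $\alpha$ and $\delta$, such that for each $m\ge 0$ the map $L^{m}$ is an isomorphism from the homology in grading $A=-m$ to the homology in grading $A=m$.
\end{thm}

\subsection{Knot Floer Homology}

Let $\HFK_{M}(K,A)$ denote the knot Floer homology in Maslov grading $M$ and Alexander grading $A$. We set
\[
f^{A,\delta}=\dim\HFK_{A-\delta}(K,A),\qquad f^{A}=\sum_{\delta}f^{A,\delta},
\]
so that $(-1)^{A}a_{A}=\sum_{\delta}(-1)^{\delta}f^{A,\delta}$. If $K$ has genus $g$, then $f^{g}\ge 1$ \cite{OS}, and $f^{g}=1$ if and only if $K$ is fibered \cite{Ghiggini,NiFibered}.

\begin{thm}[\cite{BPRW}]\label{compare}
For every knot $K$ and all $A$ and $\delta$, we have $\dim\Hb^{A,\delta}(K)\ge f^{A,\delta}$.
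\end{thm}

The quantum and homological gradings of \cite{BPRW} are $2A$ and $\delta-A$ in our notation. Conventions in the literature differ by mirroring, and we choose the chirality of $\Hb(K)$ so that Theorem \ref{compare} holds as written. This choice has no effect on the dimension, the determinant, or the genus.

The last fact we need compares the two highest Alexander gradings. It says that $\dim\HFK_{M-1}(K,g-1)\ge\dim\HFK_{M}(K,g)$ for each $M$, or in our notation:

\begin{thm}[\cite{NiNext,Top}]\label{next}
If $K$ has genus $g\ge1$, then $f^{g-1,\delta}\ge f^{g,\delta}$ for every $\delta$.
\end{thm}

Outside of the general case of Theorem \ref{filled}, we will only apply this to fibered knots, which are covered by \cite{NiNext}.

\section{Lefschetz Strings}

We begin by splitting $\Hb(K)$ into cyclic modules over $L$.

\begin{defn}
A \emph{string of weight $m$} is a subspace of $\Hb(K)$ with a basis $v,Lv,\dots,L^{m}v$, where $v$ is homogeneous with $A(v)=-m$ and $L^{m+1}v=0$.
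\end{defn}

A string of weight $m$ has one dimension in each of the gradings $A=-m,-m+2,\dots,m$, and the gradings $\alpha$ and $\delta$ are constant on it. By Theorem \ref{lefschetz} and the usual primitive decomposition, $\Hb(K)$ is a direct sum of strings. We fix such a decomposition.

\begin{lem}\label{hull}
If $|A|\le|B|$ and $A\equiv B \pmod 2$, then for every $\delta$,
\[
\dim\Hb^{A,\delta}(K)\ \ge\ \dim\Hb^{B,\delta}(K)\ \ge\ f^{B,\delta}.
\]
In particular, if $K$ has genus $g\ge 1$, then
\begin{equation}\label{tworows}
\dim\Hb(K)\ \ge\ (g+1)f^{g}+g\,f^{g-1}.
\end{equation}
\end{lem}

\begin{proof}
Every string which meets the grading $B$ also meets the grading $A$. This gives the first inequality, and the second is Theorem \ref{compare}. For (\ref{tworows}), apply these with $B=g$ to the $g+1$ gradings $A=-g,-g+2,\dots,g$, and with $B=g-1$ to the $g$ gradings between them. Then sum over $A$ and $\delta$.
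\end{proof}

Strings lie in a single $\alpha$-grading, while all of the differentials in Theorem \ref{minusone} change that grading. This prevents one string from taking up much more than half of the homology.

\begin{lem}\label{half}
The dimension of $\Hb(K)$ is odd, and for every $\alpha$,
\[ \dim\Hb(K)\ \ge\ 2\dim\Hb_{\alpha}(K)-1. \]
\end{lem}

\begin{proof}
Let $R$ be the sum of the ranks of all the differentials in the $E(-1)$ spectral sequence. The last page is one-dimensional, so $\dim\Hb(K)=2R+1$.

In passing from the $r$-th page to the next, the dimension in grading $\alpha$ drops by the rank of $d_{r}$ on the grading $\alpha$ plus the rank of $d_{r}$ on the grading $\alpha+r$. Since $r\ge1$, these are two different homogeneous components of $d_{r}$, so the drop is at most the rank of $d_{r}$. Summing over $r$ gives $\dim\Hb_{\alpha}(K)\le R+1$.
\end{proof}

\section{The Dimension Bounds}

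\subsection{The Genus}

\begin{proof}[Proof of Theorem \ref{genus}]
Since $f^{g}\ge1$, Theorem \ref{compare} shows that some string meets the grading $A=g$. This string has weight at least $g$, so there is an $\alpha$ with $\dim\Hb_{\alpha}(K)\ge g+1$. The inequality (\ref{first}) now follows from Lemma \ref{half}.

The knots $T(2,\pm(2g+1))$ have homology of dimension $2g+1$, so equality holds whenever $K$ has the same homology as one of them. For the converse, suppose that $\dim\Hb(K)=2g+1$. If $g=0$ then $K$ is the unknot, so assume $g\ge 1$.

By (\ref{tworows}) we must have $f^{g}=1$. Hence $K$ is fibered, and Theorem \ref{next} gives $f^{g-1}\ge1$. There is therefore a string $S$ meeting the grading $A=g$ and a string $S'$ meeting the grading $A=g-1$. They are distinct because their weights have different parities, and their dimensions are at least $g+1$ and $g$. It follows that
\[ \Hb(K)=S\oplus S', \]
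where $S$ has weight $g$ and $S'$ has weight $g-1$.

It remains to find the gradings $(\alpha,\delta)$ of $S$ and $(\alpha',\delta')$ of $S'$. The differentials in Theorem \ref{minusone} have total rank $g\ge1$. They all change the $\alpha$-grading, so $\alpha\ne\alpha'$, and the only nonzero differential is $d_{r}$ with $r=|\alpha-\alpha'|$. It runs between the two strings and has rank $g$, so it cancels all of $S'$.

Since $d_{r}$ preserves the difference of the first two gradings, the class of $S'$ in grading $A$ cancels with a class of $S$ in grading $A+\alpha-\alpha'$. Taking $A=\pm(g-1)$, we see that $g-1+r\le g$. Thus $r=1$, and $\delta'=\delta$ because $d_{1}$ preserves $\delta$. There are two cases. If $\alpha'=\alpha+1$, then the surviving class is the element of $S$ with $A=g$, so $\alpha=\delta=g$. If $\alpha'=\alpha-1$, then it is the element with $A=-g$, so $\alpha=\delta=-g$.

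We have shown that at most two triply graded vector spaces occur for knots of genus $g$ with $\dim\Hb(K)=2g+1$. The two knots $T(2,\pm(2g+1))$ are of this kind and have different HOMFLY-PT polynomials, so they account for both.
\end{proof}

\subsection{The Determinant}

\begin{proof}[Proof of Theorem \ref{filled}]
The unknot satisfies all three statements, so let $g\ge 1$ and $|A|\le g$. If $A\equiv g \pmod 2$, then (\ref{graded}) is Lemma \ref{hull} with $B=g$. Otherwise $|A|\le g-1$ and $A\equiv g-1\pmod 2$, so Lemma \ref{hull} and Theorem \ref{next} give
\[ \dim\Hb^{A,\delta}(K)\ \ge\ f^{g-1,\delta}\ \ge\ f^{g,\delta}. \]
This proves (\ref{graded}), and summing over $A$ and $\delta$ gives (\ref{second}).

Now choose $\delta_{0}$ with $f^{g,\delta_{0}}\ge1$. By (\ref{graded}), the homology on the diagonal $\delta_{0}$ has dimension at least $2g+1$. One of $h_{\mathrm{ev}}$ and $h_{\mathrm{odd}}$ is therefore at least $2g+1$, and (\ref{third}) follows from (\ref{max}).
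\end{proof}

\begin{rem}
If $K$ is not fibered, then $f^{g}\ge 2$. Since $\dim\Hb(K)$ is odd, (\ref{second}) gives $\dim\Hb(K)\ge4g+3$. The knot $5_{2}$ attains this bound.
\end{rem}

\subsubsection{An Example}

The knot $T(3,4)$ has genus $3$ and Alexander polynomial $t^{3}-t^{2}+1-t^{-2}+t^{-3}$. The dimensions $f^{A,\delta}$ are shown in the first two rows below.

\begin{center}
\begin{tabular}{l|ccccccc}
$A$ & $-3$ & $-2$ & $-1$ & $0$ & $1$ & $2$ & $3$ \\ \hline
Knot Floer, $\delta=3$ & 1 & 1 & 0 & 0 & 0 & 1 & 1 \\
Knot Floer, $\delta=2$ & 0 & 0 & 0 & 1 & 0 & 0 & 0 \\ \hline
HOMFLY-PT, $\delta=3$ & 1 & 1 & 1 & 1 & 1 & 1 & 1 \\
HOMFLY-PT, $\delta$ even & 0 & 0 & 1 & 2 & 1 & 0 & 0 \\ \hline
\end{tabular}
\end{center}

\noindent
The third row is the lower bound (\ref{graded}). To recover the Alexander polynomial, (\ref{euler}) then requires at least the classes in the fourth row. These two rows contain $11$ classes, so they account for the whole of $\Hb(T(3,4))$.

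\subsection{Algebraic Knots}

Let $K$ be the link of an irreducible plane curve singularity with multiplicity $\mu\ge2$ and semigroup $\Gamma$. We recall some standard facts, which can be found in \cite{Wall}. The knot $K$ is fibered, $\mu$ is the smallest positive element of $\Gamma$, and $g\ge\mu(\mu-1)/2$. If $\mu$ is prime, then $K=T(\mu,n)$ for some $n>\mu$, and $\Gamma$ is generated by $\mu$ and $n$. Finally, $t^{g}\Delta_{K}(t)=(1-t)\sum_{s\in\Gamma}t^{s}$. Writing $\chi$ for the indicator function of $\Gamma$ and using the symmetry of $\Delta_{K}$, this becomes
\begin{equation}\label{semigroup}
a_{g-j}=\chi(j)-\chi(j-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ade}]
The simple singularities do give equality:

\begin{center}
\begin{tabular}{l|l|c|c|c}
Type & Knot & Genus & Dimension & Determinant \\ \hline
$A_{2g}$ & $T(2,2g+1)$ & $g$ & $2g+1$ & $2g+1$ \\
$E_{6}$ & $T(3,4)$ & $3$ & $11$ & $3$ \\
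$E_{8}$ & $T(3,5)$ & $4$ & $17$ & $1$ \\ \hline
\end{tabular}
\end{center}

Conversely, suppose that $K$ is algebraic and that equality holds in (\ref{third}). Let $\delta_{0}$ be the diagonal containing the top knot Floer group. Since $a_{g}=1$, we have $\delta_{0}\equiv g\pmod2$. Define
\[
h_{+}(A)=\sum_{\delta\equiv g}\dim\Hb^{A,\delta}(K),\qquad
h_{-}(A)=\sum_{\delta\not\equiv g}\dim\Hb^{A,\delta}(K),
\]
where the congruences are modulo $2$. By (\ref{graded}), $h_{+}(A)\ge 1$ for $|A|\le g$. By (\ref{max}), the sum of all the $h_{+}(A)$ is at most $2g+1$. Hence $h_{+}(A)=1$ for $|A|\le g$.

For $0\le j\le g$, set $c_{j}=(-1)^{j}\big(\chi(j)-\chi(j-1)\big)$. Equations (\ref{euler}) and (\ref{semigroup}) give $c_{j}=1-h_{-}(g-j)$. Applying Lemma \ref{hull} to $h_{-}$, we get
\begin{equation}\label{decrease}
c_{j}\ \ge\ c_{j+2}\qquad\text{for } 0\le j\le g-2 .
\end{equation}

If $\mu=2$ then $K=T(2,2g+1)$, so assume that $\mu\ge3$. Then $\mu\le g$, and $c_{2}=0$ because neither $1$ nor $2$ is in $\Gamma$. If $\mu$ were even we would have $c_{\mu}=1$, contradicting (\ref{decrease}). So $\mu$ is odd and $c_{\mu}=-1$. Using (\ref{decrease}) again, $c_{j}=-1$ for every odd $j$ with $\mu\le j\le g$. In other words,
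\begin{equation}\label{odd}
j\in\Gamma\ \text{ and }\ j-1\notin\Gamma\qquad\text{for all odd $j$ with }\mu\le j\le g .
\end{equation}
Since $2\mu\in\Gamma$, the number $j=2\mu+1$ cannot be in this range. Thus $\mu(\mu-1)/2\le g\le2\mu$, and $\mu$ is $3$ or $5$. The knots satisfying these conditions are $T(3,4)$, $T(3,5)$, $T(3,7)$, and $T(5,6)$. The third violates (\ref{odd}) at $j=5$, and the fourth violates it at $j=7$.
\end{proof}

\subsection{Finiteness and Detection}

\begin{proof}[Proof of Corollary \ref{finite}]
We may assume that $K$ is nontrivial. Ito's quantitative form of the Birman--Menasco finiteness theorem \cite{Ito} states that
\[ c(K)\le\phi(b)\,(2g-1+b), \]
where $\phi(2)=1$, $\phi(3)=5/3$, and $\phi(b)=2b-5$ for $b\ge4$. In each case $\phi(b)\le 2b$, and Theorem \ref{genus} gives $2g-1\le\dim\Hb(K)-2$. The second statement follows because there are finitely many knots with a given crossing number.
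\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
The unknot has one-dimensional homology, and the other listed knots are two-bridge with determinant $3$ or $5$. Conversely, suppose that $K$ is nontrivial and $\dim\Hb(K)\le5$. By Theorem \ref{genus}, its genus is $1$ or $2$.

If $g=2$, then equality holds in (\ref{first}), so $K$ has the triply graded homology of a cinquefoil. This implies that $K$ is a cinquefoil, as was deduced in \cite{BPRW} from the theorem of Farber, Reinoso, and Wang \cite{FRW}.

If $g=1$, then (\ref{tworows}) gives $f^{1}\le2$. Baldwin and Sivek \cite{BS} showed that a genus one knot with $f^{1}=2$ is, up to mirroring, one of $5_{2}$, $15n_{43522}$, the twisted Whitehead doubles $\mathrm{Wh}^{\pm}(T(2,3),2)$, or the pretzel knots $P(-3,3,2n+1)$. Each of these has determinant $7$ or $9$, which is impossible since $\det(K)\le\dim\Hb(K)$. Therefore $f^{1}=1$, and $K$ is a fibered knot of genus one. The only such knots are the trefoils and the figure eight.
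\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. A. Baldwin and S. Sivek, \emph{Floer homology and non-fibered knot detection}, arXiv:2208.03307.

\bibitem{BPRW} A. Beliakova, K. K. Putyra, L.-H. Robert, and E. Wagner, \emph{A proof of Dunfield--Gukov--Rasmussen conjecture}, arXiv:2210.00878.

\bibitem{CG} A. Chandler and E. Gorsky, \emph{Structures in HOMFLY-PT homology}, arXiv:2209.13058.

\bibitem{Crowell} R. Crowell, \emph{Genus of alternating link types}, Ann. of Math. (2) \textbf{69} (1959).

\bibitem{Dowlin} N. Dowlin, \emph{The knot Floer cube of resolutions and the composition product}, arXiv:1508.03037.

\bibitem{DGR} N. Dunfield, S. Gukov, and J. Rasmussen, \emph{The superpolynomial for knot homologies}, Experiment. Math. \textbf{15} (2006).

\bibitem{FRW} E. Farber, B. Reinoso, and L. Wang, \emph{Fixed-point-free pseudo-Anosov homeomorphisms, knots and the cinquefoil}, arXiv:2203.01402.

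\bibitem{Ghiggini} P. Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. \textbf{130} (2008).

\bibitem{GHM} E. Gorsky, M. Hogancamp, and A. Mellit, \emph{Tautological classes and symmetry in Khovanov--Rozansky homology}, Duke Math. J. \textbf{173} (2024).

\bibitem{Ito} T. Ito, \emph{A quantitative Birman--Menasco finiteness theorem and its application to crossing number}, J. Topol. \textbf{15} (2022).

\bibitem{KR2} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. \textbf{12} (2008).

\bibitem{Lobb} A. Lobb, \emph{The Kanenobu knots and Khovanov--Rozansky homology}, Proc. Amer. Math. Soc. \textbf{142} (2014).

\bibitem{Manolescu} C. Manolescu, \emph{An untwisted cube of resolutions for knot Floer homology}, Quantum Topol. \textbf{5} (2014).

\bibitem{Mellit} A. Mellit, \emph{Homology of torus knots}, Geom. Topol. \textbf{26} (2022).

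\bibitem{Murasugi} K. Murasugi, \emph{On the Alexander polynomial of the alternating knot}, Osaka Math. J. \textbf{10} (1958).

\bibitem{NiFibered} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. \textbf{170} (2007).

\bibitem{NiNext} Y. Ni, \emph{The next-to-top term in knot Floer homology}, Quantum Topol. \textbf{13} (2022).

\bibitem{Top} \emph{On the top and next-to-top terms of knot Floer homology}, preprint (2026), arXiv:2612.31249.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem{Rasmussen} J. Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. \textbf{19} (2015).

\bibitem{Wall} C. T. C. Wall, \emph{Singular Points of Plane Curves}, London Math. Soc. Student Texts 63, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
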